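\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fs}[2]{\mathbf{\Sigma}^{#1}_{#2}}
\newcommand{\fp}[2]{\mathbf{\Pi}^{#1}_{#2}}
\newcommand{\is}[2]{\varSigma^{#1}_{#2}}
\newcommand{\ip}[2]{\varPi^{#1}_{#2}}
\newcommand{\id}[2]{\varDelta^{#1}_{#2}}
\newcommand{\bn}{\omega^\omega}
\newcommand{\rF}{\mathsf F}
\newcommand{\rL}{\mathbf L}
\newcommand{\op}{\mathsf o}
\newcommand{\cs}{\mathsf c}
\newcommand{\sq}{\subseteq}
\newcommand{\tl}{\trianglelefteq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Keep}{Keep}
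\DeclareMathOperator{\Clear}{Clear}
\DeclareMathOperator{\Close}{Close}

\begin{document}

\title{On Silver's dichotomy at all levels\\ of the Borel hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a common generalization of Silver's dichotomy for Borel
equivalence relations and the Louveau -- Saint~Raymond separation
theorem. Let $2\le\xi<\omega_1$, let $A,B$ be disjoint analytic
sets, and let countably many Borel equivalence relations be given.
Then either $A$, with countably many classes removed, is separated
from $B$ by a $\fs0\xi$ set, or every $\fp0\xi$ set reduces
continuously to $(A,B)$ by a map whose values in $A$ are pairwise
inequivalent. The superperfect dichotomy of Kanovei, Sabok, and
Zapletal is an instance of the case $\xi=2$.

We also obtain 1) total canonization of analytic equivalence
relations at every level, 2) the same for the ideal of
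$\sigma$-continuity of a Borel function, 3) counterexamples at the
third level: the free set theorem fails there, and the dichotomy
for coanalytic relations fails in $\rL$, although it holds when
$\omega_1$ is inaccessible to reals.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two families of dichotomy theorems are basic in descriptive set
theory. Those of the first family count equivalence classes. Their
model is Silver's theorem \cite{sil}: a coanalytic equivalence
relation has either countably many classes or a perfect set of
pairwise inequivalent points. Those of the second family measure
complexity. They begin with the theorem of Hurewicz \cite{hur} on
$\sigma$-compactness and that of Saint~Raymond \cite{sr} and Kechris
\cite{K} on $\sigma$-boundedness, and were extended to the whole
Borel hierarchy by Louveau and Saint~Raymond \cite{lsr}.

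The two families meet in a theorem of Kanovei, Sabok, and Zapletal,
proved in Kanovei's paper \cite{kan}. (The case of one relation is
due to Zapletal, see \cite{ksz}.) Given a $\fs11$ set $A\sq\bn$ and
finitely many Borel equivalence relations, either
\begin{enumerate}
\item[(I)] $A$ is covered by a $\sigma$-compact set and countably
many classes, or
\item[(II)] $A$ contains a superperfect set whose points are
pairwise inequivalent for each of the relations.
\end{enumerate}
This is a statement about the second level of the Borel hierarchy:
in a compactification of $\bn$, a set is $\sigma$-bounded iff a
$\fs02$ set separates it from the remainder.

Our main result, Theorem~\ref{main}, is that the dichotomy holds at
\emph{every} level $\xi\ge2$, for countably many relations at once,
and in an effective form. Thus, unless countably many classes are
responsible for the Borel complexity of a set, that complexity is
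already present on a set of pairwise inequivalent points. For
$\xi=2$ this answers the question in \cite{kan} on countable
families of relations (Corollary~\ref{cbou}).

For analytic relations we get total canonization in the sense of
\cite{ksz}: a set which is not $\fs0\xi$-separable from another one
remains so inside one class or on a partial transversal
(Theorem~\ref{can}). Likewise a Borel function which is not
$\sigma$-continuous remains so inside one class or on a partial
transversal (Corollary~\ref{ccont}).

The proof in \cite{kan} rests on the free set theorem of Solecki and
Spinas \cite{ss}: an analytic relation with $\sigma$-bounded sections
has a superperfect free set. This cannot be carried to higher levels,
since the corresponding statement is false for $\xi=3$
(Theorem~\ref{cex}). The same example shows that in $\rL$ the
dichotomy fails for $\xi=3$ and a coanalytic relation whose classes
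have at most two elements.

Our proof therefore has to use transitivity. We build a tree which is
rich enough to witness non-separability and in which no class
contains a superperfect set. A superperfect set has two branches
which grow in turns, each waiting while the other moves. The main
work is to make all possible waiting points look alike, so that one
Ramsey theorem decides all such pairs. An argument in the style of
\cite{ss} then thins the tree out.

Several tools are borrowed. The overall scheme is that of
Harrington's proof of Silver's theorem. Our words with brackets are
a variant of Duparc's erasers \cite{dup} and of the systems of Ash
\cite{ash}, Debs -- Saint~Raymond \cite{dsr}, and Montalb\'an
\cite{mon}; see also \cite{dght}. Their labelling by $\is11$ sets
follows Louveau \cite{lou} and Lecomte \cite{lec}, and
Lemma~\ref{nonsep} is a retagging argument in the manner of Steel
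\cite{steel}.

Among other related results are Spinas' partition theorem for
superperfect sets \cite{spi} and the results of Sabok and Zapletal
\cite{sz} on ideals generated by closed sets. At higher levels,
Leach \cite{leach} makes one Borel set of lower rank trivial on a
closed set while keeping a given set $\fp0\xi$-hard, and
\cite{gltz} studies the Borel rank of graph colourings. We know of
no earlier form of Theorems \ref{main} and \ref{can} for $\xi\ge3$.

The theorems are stated in Section~\ref{thm} and reduced there to
one statement, which is proved in Sections \ref{words}--\ref{end}.
Section~\ref{cor} contains corollaries, and Section~\ref{three}
the counterexamples.

\section{Preliminaries}

We write $\is11,\ip11,\id11$ for the effective classes, and use
boldface for the Borel and projective classes. The empty string is
$\Lambda$, the length of a string $u$ is $\lh u$, and $u\subset v$
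means that $v$ properly extends $u$. The set of branches of a tree
$T$ is $[T]$. Eventual domination in $\bn$ is denoted by $\le^*$.
A tree is \emph{superperfect} if each of its nodes extends to a node
with infinitely many immediate successors. A \emph{superperfect set}
is the set of branches of a non-empty superperfect tree.

When equivalence relations $\rF_n$, $n<\omega$, are given, a
\emph{class} is an equivalence class of one of them. A
\emph{partial transversal} is a set in which any two distinct points
are $\rF_n$-inequivalent for every $n$.

Throughout, $2\le\xi<\omega_1$, and $\eta\ge1$ is defined by
$\xi=1+\eta$. A set $A$ is \emph{separable from} $B$ if some
$\fs0\xi$ set contains $A$ and is disjoint from $B$. For coanalytic
relations we use the hypothesis
\[
\omega_1^{\rL[p]}<\omega_1\quad\text{for all }p\in\bn.
\tag{$\dagger$}
\]

\section{Some basic facts}

\begin{fact}[Louveau -- Saint~Raymond \cite{lsr}]\label{flsr}
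Let $A,B$ be disjoint $\fs11$ sets in a Polish space, with $A$ not
separable from $B$. Then for every $\fp0\xi$ set $H\sq2^\omega$
there is a continuous $\varphi:2^\omega\to A\cup B$ with
$\varphi^{-1}[A]=H$.\qed
\end{fact}

\begin{fact}[Kechris \cite{K}]\label{fkec}
Suppose that $C\sq\bn$ has no superperfect subset. If $C$ is
$\is11(p)$, then each $y\in C$ satisfies $y\le^*f$ for some
$f\in\id11(p)$. If $C$ is $\is12(p)$, then the same holds with
$f\in\rL[p]$.\qed
\end{fact}

The next fact is a consequence of the ultra-Ellentuck theorem.

\begin{fact}[{Todorcevic \cite[Chapter 7]{tod}}]\label{fram}
Suppose that each node $q$ of a countable tree carries a
non-principal ultrafilter on its immediate successors. Let
$\mathcal X$ be a $\fs11$ or $\fp11$ set of branches. Then one can
choose a set $U_q$ in the ultrafilter of each $q$ so that the
branches which always pass from $q$ into $U_q$ lie all in
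$\mathcal X$ or all outside $\mathcal X$.\qed
\end{fact}

\section{The topologies of Gandy -- Harrington and Louveau}

Let $X$ be a recursively presented Polish space, and let $\eta$ be a
recursive ordinal. The \emph{Gandy -- Harrington topology}, GH for
short, is generated by the $\is11$ sets. It satisfies the Baire
category theorem, by the following fact (see \cite{kan,kbook}).

\begin{fact}\label{fnet}
There are families $\mathcal D_0\supseteq\mathcal D_1\supseteq\cdots$
of non-empty $\is11$ sets, each dense and open in the non-empty
$\is11$ sets ordered by inclusion, such that every decreasing
sequence of sets $Y_m\in\mathcal D_m$ has non-empty
intersection.\qed
\end{fact}

Let $\tau_0$ be the topology of $X$. For $1\le\rho\le\eta$ let
$\tau_\rho$ be generated by the $\is11$ sets which belong to
$\bigcup_{\delta<\rho}\fp0{1+\delta}$. These topologies increase with
$\rho$. We write $\cl_\rho$ for the $\tau_\rho$-closure.

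\begin{fact}[Louveau \cite{lou}]\label{flou}
{\rm(i)} If $Y$ is $\is11$, then $\cl_\rho Y$ is $\is11$ and
$\fp0{1+\rho}$.

{\rm(ii)} Every $\fs0{1+\rho}$ set differs from a $\tau_\rho$-open
set by a GH-meager set.

{\rm(iii)} If a $\fs0{1+\rho}$ set separates two $\is11$ sets, then
so does one with a $\id11$ code.\qed
\end{fact}

The last fact is the core of Harrington's proof of Silver's theorem;
see \cite[10.1]{kbook}.

\begin{fact}\label{fhar}
Given a $\ip11$ sequence of equivalence relations on $X$, let $V$ be
the union of all $\id11$ sets which lie within one class. Then $V$
is $\ip11$, and $C\smallsetminus V$ is GH-meager for every class
$C$.\qed
\end{fact}

All these facts relativize to any real parameter.

\section{The transversal dichotomy: the theorems}\label{thm}

\begin{theorem}\label{main}
Let $2\le\xi<\omega_1$. Let $A,B$ be disjoint $\fs11$ sets in a
Polish space $X$, and let $\rF_n$, $n<\omega$, be Borel equivalence
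relations on $X$. Then exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] there is a $\fs0\xi$ set $S$, disjoint from $B$, such
that $A\smallsetminus S$ is covered by countably many classes;
\item[\rm(II)] for every $\fp0\xi$ set $H\sq2^\omega$ there is a
continuous $\varphi:2^\omega\to A\cup B$ such that
$\varphi^{-1}[A]=H$ and $\varphi[H]$ is a partial transversal.
\end{enumerate}
If $X$ is recursively presented, $\xi$ is recursive, $A,B$ are
$\is11$, and the sequence of relations is $\id11$, then in {\rm(I)}
the classes and a code of $S$ can be taken $\id11$.

Under $(\dagger)$ the dichotomy also holds for $\fp11$ relations.
\end{theorem}

There is a version in which both sides are treated alike.

\begin{theorem}\label{two}
Let $\xi\ge3$, and let $A,B,\rF_n$ be as in Theorem~\ref{main}.
Then exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] there is a $\fs0\xi$ set $S$ such that
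$(A\smallsetminus S)\cup(B\cap S)$ is covered by countably many
classes;
\item[\rm(II)] there is a compact partial transversal $K\sq A\cup B$
such that $K\cap A$ is not $\fs0\xi$.
\end{enumerate}
\end{theorem}

Silver's theorem fails for analytic relations, but the following
remains true.

\begin{theorem}\label{can}
Let $\xi\ge2$. Let $A,B$ be disjoint $\fs11$ sets in a Polish space,
with $A$ not separable from $B$, and let $\rF_n$, $n<\omega$, be
$\fs11$ equivalence relations. Then there is a class $C$ such that
$A\cap C$ is not separable from $B$, or {\rm(II)} of
Theorem~\ref{main} holds.
\end{theorem}

All three will be derived from the next theorem. It has the role
which Mycielski's theorem has in the proof of Silver's dichotomy.

\begin{theorem}\label{key}
Let $X$ be recursively presented and $\xi$ recursive. Let $A,B\sq X$
be disjoint $\is11$ sets with $\varnothing\ne A\sq\cl_\eta B$, and
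let $W$ be $A$ or $A\cup B$. Let $\rF_n$, $n<\omega$, be equivalence
relations on $X$ such that every class meets $W$ in a GH-meager set.
Assume that all $\rF_n$ are $\fs11$, or that all are $\fp11$ and
$(\dagger)$ holds.

Then there are $\fs11$ sets $A'\sq A$ and $B'\sq B$ such that $A'$ is
not separable from $B'$ and $(A'\cup B')\cap W$ is a partial
transversal.
\end{theorem}

In the three derivations we relativize, and so assume that all data
are effective.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that both (I) and (II) hold, and take $H\notin\fs0\xi$. The
set $\varphi[H]\smallsetminus S$ is countable. Hence
$S\cup\varphi[H]$ is $\fs0\xi$, and so is its preimage $H$, a
contradiction.

Now let $V$ be as in Fact~\ref{fhar}, and consider the $\is11$ set
$A^*=(A\cap\cl_\eta B)\smallsetminus V$.

\emph{Case 1}: $A^*=\varnothing$. Choose a $\id11$ set $D$ with
$A\cap\cl_\eta B\sq D\sq V$. The complement of $\cl_\eta B$ separates
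$A\smallsetminus D$ from $B$. By Fact~\ref{flou}(iii), so does a
$\fs0\xi$ set $S$ with a $\id11$ code. Finally, $V$ is covered by the
countably many classes which have a non-empty $\id11$ subset, and
these classes are $\id11$ if the relations are. Thus (I) holds.

\emph{Case 2}: $A^*\ne\varnothing$. By Fact~\ref{fhar},
Theorem~\ref{key} applies to $A^*$, $B$, and $W=A^*$.
Fact~\ref{flsr} for the resulting sets $A',B'$ gives (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The claims are incompatible, because for $\xi\ge3$ a countable change
of a $\fs0\xi$ set is $\fs0\xi$. Put $B^*=B\smallsetminus V$ and
$A^*=(A\cap\cl_\eta B^*)\smallsetminus V$. If $A^*$ is empty, then
$S=X\smallsetminus\cl_\eta B^*$ satisfies (I). Otherwise apply
Theorem~\ref{key} with $W=A^*\cup B^*$, and then Fact~\ref{flsr} with
$H\notin\fs0\xi$. The set $K=\varphi[2^\omega]$ satisfies (II).
\end{proof}

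\begin{proof}[Proof of Theorem~\ref{can}]
The set $A^*=A\cap\cl_\eta B$ is non-empty. If every class meets it
in a GH-meager set, argue as in Case 2 above. Otherwise let
$C\cap A^*$ be non-meager, and let $S\supseteq A\cap C$ be $\fs0\xi$.
Take a $\tau_\eta$-open set $O$ equal to $S$ modulo a GH-meager set.
Then $O$ meets $A^*$, hence $B$. The set $O\cap B$ is GH-open and
non-empty, so $S$ meets $B$.
\end{proof}

From now until the end of Section~\ref{end} we work under the
assumptions of Theorem~\ref{key}.

\section{Words with brackets}\label{words}

The alphabet consists of the natural numbers and, for each
\emph{level} $\rho\le\eta$, an opening bracket $\op_\rho$ and a
closing bracket $\cs_\rho$. Closing a bracket cancels what has
happened, since it was opened, at its own level and at all higher
levels.

\begin{definition}
We define by recursion which finite words are \emph{positions}. A
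position $u$ has, for each $\rho\le\eta$, a \emph{stack}
$\St_\rho(u)$. This is a finite set of proper initial segments of
$u$, with the longest on top. A non-empty position also has a
\emph{predecessor}.
\begin{enumerate}
\item[(a)] $\Lambda$ is a position, and its stacks are empty.
\item[(b)] If $u\ne\Lambda$ is a position and $k<\omega$, then $uk$
is a position with the same stacks and with predecessor $u$.
\item[(c)] If $u$ is a position, then so is $u\op_\rho$, provided
$u\ne\Lambda$ or $\rho=\eta$. Its predecessor is $u$. The word $u$ is
added to the stack of level $\rho$, and the other stacks are
unchanged.
\item[(d)] If $u$ is a position and $b$ is the top of $\St_\rho(u)$,
then $u\cs_\rho$ is a position with predecessor $b$. We say that this
letter \emph{closes} $b$. We put
\[
\St_\delta(u\cs_\rho)=\St_\delta(u)\ \text{ for }\delta<\rho,\qquad
\St_\delta(u\cs_\rho)=\St_\delta(b)\ \text{ for }\delta\ge\rho.
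\]
\end{enumerate}
Write $u\preceq v$ if $u$ is reached from $v$ by taking predecessors
zero or more times. For $\beta\le\eta+1$ write $u\preceq_\beta v$ if
$u\preceq v$ and $\St_\delta(u)=\St_\delta(v)$ whenever
$\beta\le\delta\le\eta$. Thus $\preceq_{\eta+1}$ is $\preceq$, and in
(d) we have $b\prec_\rho u\cs_\rho$.
\end{definition}

\begin{lemma}\label{stack}
{\rm(i)} If $a\in\St_\rho(v)$ and $\delta\le\rho$, then
$\St_\delta(a)=\{d\in\St_\delta(v):d\subset a\}$.

{\rm(ii)} If $a\preceq v$, then the same equality holds for all
$\delta$.
\end{lemma}

\begin{proof}
We use simultaneous induction on $\lh v$. Only the case
$v=u\cs_\gamma$ needs attention. Let the last letter close $b$. For
(ii) it suffices to compare $v$ with $b$. Their stacks of levels
$\ge\gamma$ are equal, and for the other levels we use (i) for $u$.
In (i), if $\rho<\gamma$, then the stacks involved are those of $u$.
If $\rho\ge\gamma$, then $a\in\St_\rho(b)$, and we apply (i) to $b$
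and (ii) to $b\preceq v$.
\end{proof}

A non-empty position $u$ is an \emph{$A$-position} if
$\op_\eta\preceq u$, and a \emph{$B$-position} otherwise. The
\emph{$W$-positions} are the $A$-positions if $W=A$, and all
non-empty positions if $W=A\cup B$.

Let $\Omega$ be the space of infinite words all of whose finite
initial segments are positions. Let $\mathbb C$ be the space of
sequences $(u_i)_{i<\omega}$ such that $u_0=\Lambda$, $u_1$ is a
$W$-position, and $u_i$ is the predecessor of $u_{i+1}$. Both are
closed subsets of countable products of countable discrete spaces.
Taking unions maps $\mathbb C$ continuously into $\Omega$.

\begin{lemma}\label{psi}
There is a continuous map $\psi:\Omega\to X$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] It sends the union of an infinite $\preceq$-chain of
$A$-positions into $A$, and that of an infinite $\preceq$-chain of
$B$-positions into $B$.
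\item[\rm(ii)] The pullback of each $\rF_n$ to $\mathbb C$ is meager
in $\mathbb C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We attach to each position $u$ a non-empty $\is11$ set $Y(u)$ and an
effectively open set $N(u)\supseteq Y(u)$ so that
\begin{equation}\label{lab}
Y(u)\sq\cl_\delta Y(d)\qquad\text{whenever }d\in\St_\delta(u).
\end{equation}
Put $Y(\Lambda)=B$ and $N(\Lambda)=X$. Let $v$ extend $u$ by one
letter. We first define a non-empty $\is11$ set $Y'\sq N(u)$.

If $v=\op_\eta$, let $Y'=A$. For any other $v=u\op_\rho$ let
$Y'=Y(u)$. If $v=uk$, let $Y'$ be the $k$th set in an enumeration of
the non-empty $\is11$ subsets of $Y(u)$. If $v=u\cs_\rho$ and the
last letter closes $b$, let $Y'=Y(b)\cap O$, where
\[
O=N(u)\cap\bigcap\{\cl_\delta Y(d):\delta<\rho,\ d\in\St_\delta(u)\}.
\]
This intersection is finite, so $O$ is $\is11$ and $\tau_\rho$-open
by Fact~\ref{flou}(i). By \eqref{lab} we have
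$Y(u)\sq O\cap\cl_\rho Y(b)$. Hence $Y'\ne\varnothing$.

Now shrink $Y'$ to a set $Y(v)\in\mathcal D_{\lh v}$ which lies in a
basic open set $N(v)$ of diameter $<2^{-\lh v}$ with closure inside
$N(u)$. Then \eqref{lab} holds for $v$. For $v=\op_\eta$ this is the
assumption $A\sq\cl_\eta B$. For a closing letter it follows from
$Y(v)\sq O$ at the levels $<\rho$, and from $Y(v)\sq Y(b)$ at the
others. The remaining cases are immediate.

Let $\psi(w)$ be the only point of
$\bigcap_mN(w{\restriction}m)$. The sets $Y(u)$ decrease along
$\preceq$ on non-empty positions. They lie in $A$ for $A$-positions
and in $B$ for $B$-positions. By Fact~\ref{fnet}, if $w$ is the union
of an infinite $\preceq$-chain of non-empty positions $u_i$, then
$\psi(w)\in\bigcap_iY(u_i)$. This gives (i).

If $Z$ is GH-nowhere dense and $u\ne\Lambda$, then
$Y(uk)\cap Z=\varnothing$ for some $k$. So the preimage of $Z$ is
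nowhere dense in $\mathbb C$. As $\mathbb C$ is mapped into $W$,
every class has a meager preimage. Now (ii) follows by the
Kuratowski -- Ulam theorem.
\end{proof}

We shall use ultrafilters whose members can still be reached after
an arbitrary interruption.

\begin{lemma}\label{ultra}
For $\beta\le\eta+1$ and positions $u$ there are non-principal
ultrafilters $Z_\beta(u)$ on the set of positions such that
\begin{enumerate}
\item[\rm(i)] $\{v:u\prec_\beta v\}\in Z_\beta(u)$;
\item[\rm(ii)] for each $U\in Z_\beta(u)$ there is $v\in U$ such that
$u\prec_\beta v$ and $U\in Z_\beta(w)$ for all $w\succeq_\beta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Topologize the positions by declaring the $\preceq_\beta$-upward
closed sets open. There are no maximal positions, so singletons are
nowhere dense. The regular open algebra is complete, and it embeds
into the algebra of all sets modulo nowhere dense sets. By Sikorski's
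extension theorem there is a homomorphism $h$ from the power set to
the regular open algebra which vanishes on nowhere dense sets and
fixes regular open sets.

Let $O_u$ be the interior of the closure of
$\{v:u\preceq_\beta v\}$. Choose an ultrafilter $\mathcal G_u\ni O_u$
of the regular open algebra, and put
$Z_\beta(u)=h^{-1}[\mathcal G_u]$. Then (i) holds. If
$U\in Z_\beta(u)$, then also $h(U)\in Z_\beta(u)$, so we can pick
$v\succ_\beta u$ in $U\cap h(U)$. For $w\succeq_\beta v$ we have
$O_w\sq h(U)$, and hence $U\in Z_\beta(w)$.
\end{proof}

\section{Rounds and double runs}\label{rounds}

A \emph{$\beta$-step} is a passage from a position $u$ to a position
$v\succ_\beta u$. An $(\eta+1)$-step is also called a \emph{top
step}. By Lemma~\ref{stack}(ii), the net effect of a step on a stack
is at most to put new elements on top.

For $\beta\le\eta$, a \emph{$\beta$-block} is a sequence of one or
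more $\beta$-steps, separated by single letters $\cs_\beta$ and
followed by the letter $\op_\beta$. The position just before this
$\op_\beta$ is the \emph{mark} of the block. The separating letters
remove elements of the $\beta$-stack one by one, and we say that the
block \emph{closes} these elements. At the end the mark is put on the
$\beta$-stack. Stacks of levels $<\beta$ can only grow in a
$\beta$-block. We use three kinds of blocks:
\begin{itemize}
\item[--] $\Keep(\beta)$ closes nothing;
\item[--] $\Clear(\beta)$ closes the whole $\beta$-stack;
\item[--] $\Close(\beta,a)$ closes the $\beta$-stack down to and
including its element $a$.
\end{itemize}

\begin{definition}
Let $\rho<\eta$. A \emph{falling phase} of level $\rho$ is
$\Keep(\rho)$ followed by $\Clear(\rho+1)$. A \emph{rising phase}
$(\rho,a)$, of level $\rho$, is $\Close(\rho,a)$ followed by
$\Keep(\rho+1)$. In both cases the mark of the first block is the
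\emph{anchor} of the phase.

Fix finite sets $J_0\sq J_1\sq\cdots$ with $0\in J_0$ and
$\bigcup_mJ_m=\eta$. A \emph{descent} is a sequence of falling phases
whose levels are chosen as follows. A phase which starts at a
position $g$ has the largest level in $J_{\lh g}$ that is smaller
than the levels of all earlier phases of the descent. The descent
ends with the phase of level $0$.

A \emph{route} for a position $u$ is a sequence
$(\gamma_0,a_0),\dots,(\gamma_k,a_k)$ such that
$\gamma_0<\dots<\gamma_k<\eta$, $a_0\in\St_{\gamma_0}(u)$, and
$a_{i+1}\in\St_{\gamma_{i+1}}(a_i)$. An \emph{ascent} from $u$ along
this route consists of the rising phases $(\gamma_i,a_i)$, in this
order.
\end{definition}

An ascent is always possible. Indeed, after $\Close(\gamma_i,a_i)$
the stacks of levels $>\gamma_i$ are those of $a_i$, and
$\Keep(\gamma_i+1)$ removes nothing. The ascent ends at a position
$\succeq a_k$. The anchor of a falling phase of level $\rho$ is in
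the $\rho$-stack at the end of the phase, and is $\succ_\rho$ the
start of the phase. Hence the anchors of a descent, with their levels
and in reverse order, form a route for its last position.

A \emph{cut} is a position together with a route whose last term
$a_k$ is a $W$-position. A \emph{round} from a cut consists of an
ascent along its route, a top step, and a descent. The end of the top
step is the \emph{summit} of the round. The anchors of the descent
turn the last position into a new cut. In consecutive rounds the
summits form a $\preceq$-chain of $W$-positions.

A \emph{double run} starts from two cuts and extends their two words
alternately, by one round at a time, forever. The first word begins.
A \emph{partial double run} $q$ records the two initial cuts and
finitely many steps, together with the prescribed brackets which
follow them. It determines the word to be extended next, the current
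position $u$ of that word, and the index $\beta$ of the next step. We
give $q$ the ultrafilter $Z_\beta(u)$. A double run \emph{obeys} a
family of sets $U_q$ if the step made after each of its initial parts
$q$ ends in $U_q$.

\begin{proposition}\label{duet}
For every $n$ there are sets $U^n_q$, each in the ultrafilter of $q$,
such that the two words of any double run which obeys them have
$\rF_n$-inequivalent $\psi$-images.
\end{proposition}

\begin{proof}
Fix $n$ and the two initial cuts. If the claim fails for them, then
Fact~\ref{fram} gives sets $U_q$ such that all double runs from these
cuts which obey the $U_q$ have equivalent images. We describe a
strategy for the first player in the Banach -- Mazur game on
$\mathbb C^2$. The moves of this game are pairs of $W$-positions,
increasing in $\preceq$.

He maintains two partial double runs $q,\bar q$ which obey the given
sets. Their second words are equal and are divided into steps in the
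same way. In both runs the first word is about to make a top step,
from $u$ and from $\bar u$ respectively. To reach this situation at
the start, he makes the first ascents.

By Lemma~\ref{ultra}(ii) he plays $v\succ u$ such that
$U_q\in Z_{\eta+1}(w)$ for all $w\succeq v$, together with a similar
$\bar v$ for $\bar q$. Let the answer be $(w,\bar w)$. He ends the
first top step at a position in $U_q$ which is $\succ w$, and the
second at a position in $U_{\bar q}$ which is $\succ\bar w$. He
completes both rounds. Next he makes one round of the second word,
common to both runs. This is possible because at each of its steps
the two prescribed sets belong to the same ultrafilter. Finally he
makes the next ascents of the two first words, which restores the
situation above.

In the end both first words have images equivalent to the image of
the common second word, and hence to each other. So the pullback of
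$\rF_n$ is comeager in a non-empty open subset of $\mathbb C^2$. This
contradicts Lemma~\ref{psi}(ii).
\end{proof}

\section{The tree: construction}\label{tree}

We build a tree $T\sq\omega^{<\omega}$ and positions $w(t)$,
$t\in T$. At time $0$ we create the root: we write $\op_\eta$, make a
top step, and make a descent. At time $m\ge1$ we take an existing
node $t$ and create $t^\frown m$ by a \emph{move} which extends
$w(t)$. The creation of the root also counts as a move. The steps,
blocks, and phases made in the construction are called
\emph{actual}.

\emph{Actual steps.} Suppose that at time $m$ a $\beta$-step is to be
made from $u$. Consider the sets $U^n_q$ such that $n\le m$ and both
words of $q$ are initial segments of words written so far, including
$u$. There are finitely many of them. Let $U$ be the intersection of
those which belong to $Z_\beta(u)$. We end the step at a position $v$
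given by Lemma~\ref{ultra}(ii) for $U$.

\emph{Anchors and gates.} These notions always refer to the moves
along one node or one branch. From now on an \emph{anchor} is the
anchor of an actual phase. Each anchor has a \emph{gate}. For a
falling phase it is the position where the phase starts. The anchor
of a rising phase $(\rho,a)$ inherits the gate of $a$, which will
always be an anchor. Thus each gate is either the summit of a move or
the end of an actual falling phase of a higher level.

\emph{Admissible routes.} Given $t$, put $y_0=w(t)$. If $y_i$ is the
end of an actual falling phase, let $\gamma_i$ be its level, choose
any anchor $a_i\in\St_{\gamma_i}(y_i)$, and let $y_{i+1}$ be the gate
of $a_i$. Stop when a summit is reached. The finitely many sequences
$(\gamma_i,a_i)_{i\le k}$ obtained in this way are \emph{admissible}
for $t$. They are routes for $w(t)$ by Lemma~\ref{gate} below,
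applied to the moves already made. The \emph{own route} of $t$
consists of the anchors of the descent which ends at $w(t)$.

\emph{Moves.} For each admissible route there is a type of
\emph{ordinary} move at $t$: an ascent along that route, a top step,
and a descent. Let $\sigma(r)$ denote the summit of the move which
creates $r$. If $r$ is created by an ordinary move and the gate of
$a_k$ is $\sigma(s)$, we put $r^-=s$.

A node $t$ is an $A$-, $B$-, or \emph{$W$-node} if $\sigma(t)$ is a
position of that kind. At an $A$-node there is also one type of
\emph{special} move: an ascent along the own route, $\Clear(\eta)$, a
top step, and a descent.

We arrange that every type of move at every node is made infinitely
often. This ends the construction. For $x\in[T]$ let
$w(x)=\bigcup_mw(x{\restriction}m)$ and $\pi(x)=\psi(w(x))$. The map
$\pi:[T]\to X$ is continuous.

The word $w(x)$ can be divided into rounds in many ways other than
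the actual one. Fix a node or a branch. A $\beta$-step from $u$ to
$v$ along its word is \emph{regular} if it is an actual $\beta$-step,
or if there are actual $\beta$-steps from $u$ to some $u'$ and from
some $v'$ to $v$ with $u'\preceq_\beta v'$. A segment of the word
\emph{reads as} a block, a phase, and so on, if it can be divided in
that way with all steps regular.

\begin{lemma}\label{reg}
Let a regular $\beta$-step lead from $u$ to $v$. If a set
$U^n_q\in Z_\beta(u)$ was considered at the actual step from $u$,
then $v\in U^n_q$.
\end{lemma}

\begin{proof}
The first actual step ends in $U^n_q$, and it ensures that
$U^n_q\in Z_\beta(v')$. The set is considered again at the actual
step from $v'$, which therefore also ends in it.
\end{proof}

\begin{lemma}\label{gate}
If $a$ is an anchor of level $\rho$ with gate $g$, then the passage
from $g$ to $a$ is a regular $\rho$-step. In particular
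$\St_\delta(a)=\St_\delta(g)$ for $\delta\ge\rho$.
\end{lemma}

\begin{proof}
For a falling phase this passage is an actual step. In a rising phase
$(\rho,b)$, the last separating letter of the first block closes $b$.
It leads to a position $v'\succ_\rho b$, from which an actual
$\rho$-step leads to $a$. Now use the claim for the earlier anchor
$b$.
\end{proof}

It follows that if $r^-=s$, then $\sigma(s)$ is $\preceq$ the end of
the ascent in the move which creates $r$. In particular
$\sigma(s)\prec\sigma(r)$.

Let $\Lev(t)$ be the set of levels in the descent which ends at
$w(t)$. For $\gamma\in\Lev(t)$ let $g_\gamma(t)$ be the start of its
phase of level $\gamma$. Every actual phase before a position $y$ has
its level in $J_{\lh y}$, since a rising phase has the level of an
earlier falling one. By the rule for descents,
\begin{equation}\label{lev}
\Lev(t)\sq J_{\lh w(t)}\sq\Lev(r)\qquad\text{whenever }t\subset r.
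\end{equation}

\begin{lemma}\label{same}
Let $\gamma\in\Lev(r)$. If the move which creates $r$ has a rising
phase of level $\gamma$, then $\St_\gamma(g_\gamma(r))$ is the
$\gamma$-stack at the end of the first block of this phase, with some
non-anchors added on top. Otherwise $\St_\gamma(g_\gamma(r))$
contains no anchor.
\end{lemma}

\begin{proof}
In the first case, only the top step and blocks of levels $>\gamma$
lie between that block and $g_\gamma(r)$.

The second case is trivial for the root. For other nodes let
$\delta$ be the largest level below $\gamma$ in the ascent. It
exists, since every admissible route begins with level $0$. Let $y$
be the gate of the anchor of this rising phase. Then $y$ is a summit,
or it ends a falling phase of the next level of the route, which is
$>\gamma$. As the falling phase starting at $y$ has level
$\delta<\gamma$, we get $\gamma\notin J_{\lh y}$. Hence
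$\St_\gamma(y)$ contains no anchor. By Lemma~\ref{gate} this is also
the $\gamma$-stack after the first block of the rising phase of level
$\delta$. From there to $g_\gamma(r)$ we have only $\Keep(\delta+1)$,
the top step, and blocks of levels $>\gamma$. They put no anchor on
the $\gamma$-stack.
\end{proof}

\section{The tree: classes contain no superperfect sets}\label{read}

We show that a branch can be interrupted at any node, and that the
segment between two distant interruptions reads as a single round.
In the next three lemmas a branch is fixed.

Let $G_\beta(u)$ be the set of positions $z$ on its word such that
the segment from $u$ to $z$ consists of one or more regular
$\beta$-steps separated by single letters $\cs_\beta$. If such a $z$
is followed by $\op_\beta$, then the segment from $u$ to
$z\op_\beta$ reads as a $\beta$-block which closes exactly
$\St_\beta(u)\smallsetminus\St_\beta(z)$.

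\begin{lemma}\label{block}
If an actual $\beta$-block starts at $u$, or closes an element of
$G_\beta(u)$, then its mark is in $G_\beta(u)$. Consequently the
property ``the $\beta$-stack meets $G_\beta(u)$'' is preserved by
actual steps and by actual blocks of levels $\ge\beta$.
\end{lemma}

\begin{proof}
The first case is clear. Let a separating letter close
$z\in G_\beta(u)$. It leads to some $v'\succ_\beta z$, from which an
actual $\beta$-step leads to some $z'$. The last regular step in the
division for $z$ can be prolonged to end at $z'$, and it stays
regular. So $z'\in G_\beta(u)$. The rest of the block, up to its
mark, adds letters $\cs_\beta$ followed by actual $\beta$-steps.

For the last claim, an element of $G_\beta(u)$ stays on the
$\beta$-stack unless a $\beta$-block closes it. In that case the
block puts its own mark on the stack.
\end{proof}

\begin{lemma}\label{fall}
Let an admissible route for $t$ have last gate $\sigma(s)$. Then the
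segment from $\sigma(s)$ to $w(t)$ reads as a descent whose anchors
are those of the route.
\end{lemma}

\begin{proof}
Let $y$ be the end of an actual falling phase of level $\rho$, and
let $a\in\St_\rho(y)$ be an anchor. It suffices to show that the
segment from the gate of $a$ to $y$ reads as a falling phase with
anchor $a$. Indeed, the rule for levels then holds at each gate of
the route, because it held there in the construction.

By Lemma~\ref{gate}, the segment from the gate to $u=a\op_\rho$ reads
as $\Keep(\rho)$. Put $\beta=\rho+1$ and $G=G_\beta(u)$. An actual
$\beta$-block starts at $u$.

We claim that \emph{if $g$ is the start of an actual falling phase of
level $\rho$ and $a\in\St_\rho(g)$, then $\St_\beta(g)$ meets $G$}.
Use induction on $\lh g$. By Lemma~\ref{same}, the move containing
$g$ has a rising phase of level $\rho$, and its anchor $a'$ is the
highest anchor in $\St_\rho(g)$. If $a'=a$, then the $\beta$-stack
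meets $G$ after the next block. Otherwise
$a\in\St_\rho(a')=\St_\rho(g')$, where $g'$ is the gate of $a'$. Then
$\St_\beta(a')=\St_\beta(g')$ meets $G$ by induction. In both cases
only the top step and blocks of levels $\ge\beta$ follow until $g$.
So the claim follows from Lemma~\ref{block}.

Now consider the actual phase which ends at $y$. If $a$ is its own
anchor, there is nothing to prove. Otherwise the claim applies to its
start, so its block $\Clear(\beta)$ closes an element of $G$. The
mark of this block is then in $G$ and has an empty $\beta$-stack.
Thus the segment from $u$ to $y$ reads as $\Clear(\beta)$.
\end{proof}

\begin{lemma}\label{rise}
Let $s\sq t\subset r$ and $r^-=s$. Then there is an admissible route
for $t$, with last gate $\sigma(s)$, such that the segment from
$w(t)$ to the start of the top step of $r$ reads as an ascent along
this route.
\end{lemma}

\begin{proof}
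Call an anchor \emph{old} if its gate is an initial segment of
$w(t)$. We prove the following by induction on $\gamma$.
\begin{enumerate}
\item[$(*)$] Let $\Phi$ be an actual rising phase of level $\gamma$,
made after $w(t)$, whose anchor is old and has gate $g$. Then the
segment from $w(t)$ to the end of $\Phi$ reads as an ascent along an
initial part of an admissible route for $t$, whose last term has
level $\gamma$ and gate $g$.
\end{enumerate}
The lemma is $(*)$ for the last rising phase of the move which
creates $r$.

The \emph{source} of an actual rising phase $(\gamma_i,a_i)$ is the
position $y_i$ from the definition of its route. By
Lemma~\ref{gate}, the $\gamma_i$-stack at the start of the phase is
$\St_{\gamma_i}(y_i)$ with at most one non-anchor added on top.

We first go backwards from $\Phi$. Consider a rising phase of level
$\gamma$ after $w(t)$ which starts with an old anchor in the
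$\gamma$-stack, as $\Phi$ does. Suppose that its source $y$ is not an
initial segment of $w(t)$. Then $y$ ends a falling phase of a move
after $w(t)$. The anchor of that phase is not old, so an old anchor
was in the $\gamma$-stack at its start. By Lemma~\ref{same}, the same
move has a rising phase of level $\gamma$, and the $\gamma$-stack
contains an old anchor after its first block. As gates are inherited,
this earlier rising phase also starts with an old anchor in the
stack.

Repeating this, we get rising phases $\Phi_0,\dots,\Phi_m=\Phi$ of
level $\gamma$, all after $w(t)$, with two properties. First, the
source $y^\circ$ of $\Phi_0$ is an initial segment of $w(t)$. Second,
the $\gamma$-stack at the start of $\Phi_{j+1}$ is the one after the
first block of $\Phi_j$, with some elements added on top, none of
which is an old anchor.

Let $u$ be the start of $\Phi_0$. We claim that after the first block
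of each $\Phi_j$:
\begin{enumerate}
\item[(a)] the $\gamma$-stack contains some $z\in G_\gamma(u)$ with
no old anchor strictly above it;
\item[(b)] each old anchor in the $\gamma$-stack has the same gate as
some anchor in $\St_\gamma(y^\circ)$.
\end{enumerate}
Claim (b) holds because gates are inherited. For $j=0$, claim (a)
holds with $z$ the anchor of $\Phi_0$. If the first block of
$\Phi_{j+1}$ closes $z$, then by Lemma~\ref{block} its mark can serve
as the new $z$. If it does not, then it closes no old anchor. So its
mark is not old, and $z$ still works.

The anchor $a$ of $\Phi$ is old, and it is the top of the stack after
the first block of $\Phi$. By (a), $a\in G_\gamma(u)$. By (b), there
is an anchor $a^\circ\in\St_\gamma(y^\circ)$ with gate $g$. We have
$\St_\gamma(a)=\St_\gamma(g)=\St_\gamma(a^\circ)$, and this is the
part of $\St_\gamma(u)$ below $a^\circ$. Hence the segment from $u$
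to the end of $\Phi$ reads as the rising phase $(\gamma,a^\circ)$.

If $\gamma=0$, then $\Phi_0$ starts at its source, so
$u=y^\circ=w(t)$ and we are done. If $\gamma>0$, then $y^\circ$ is the
gate of the anchor of the rising phase which ends at $u$. That anchor
is therefore old. Apply $(*)$ to that phase, and append
$(\gamma,a^\circ)$ to the part of a route so obtained.
\end{proof}

A \emph{thread} of a branch $x\in[T]$ is an infinite sequence
$r_0\subset r_1\subset\cdots$ of $W$-nodes on $x$ with
$r_{i+1}^-=r_i$ for all $i$. Let $P$ be the $\fs11$ set of all
branches which have a thread.

Fix $x\in P$ and a thread of $x$. If $r_i\sq t\subset r_{i+1}$, then
Lemma~\ref{rise} gives an admissible route for $t$ with last gate
$\sigma(r_i)$. It turns $w(t)$ into a cut, which we denote by
$c_x(t)$.

\begin{lemma}\label{round}
If $r_i\sq t\subset r_{i+1}$ and $r_j\sq t'\subset r_{j+1}$, where
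$i<j$, then the segment from $w(t)$ to $w(t')$ reads as a round from
$c_x(t)$ to $c_x(t')$.
\end{lemma}

\begin{proof}
Lemma~\ref{rise} gives the ascent, which ends at the start of the top
step of $r_{i+1}$. The passage from there to $\sigma(r_j)$ is a
regular top step. Indeed, it is an actual one if $j=i+1$. Otherwise
$\sigma(r_{i+1})$ is $\preceq$ the start of the top step of $r_j$, by
the remark after Lemma~\ref{gate}. Lemma~\ref{fall} gives the
descent.
\end{proof}

\begin{proposition}\label{nosp}
No superperfect subset of $P$ is mapped by $\pi$ into one class.
\end{proposition}

\begin{proof}
Let $Y\sq T$ be a superperfect tree with $[Y]\sq P$, and fix $n$. By
the Jankov -- von Neumann theorem we can choose a thread for each
$x\in[Y]$ in a Baire measurable way. The choice is continuous on a
dense $G_\delta$ subset of $[Y]$. That subset is not
$\sigma$-bounded, so it contains a superperfect set. Hence we may
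assume that the choice is continuous on $[Y]$.

Then each $t\in Y$ has a \emph{long} extension $t'\in Y$. By this we
mean that $t'$ has infinitely many immediate successors in $Y$, and
that some node $r$ with $t\subset r\sq t'$ belongs to the chosen
threads of all branches of $Y$ through $t'$.

Let $t_0$ and $\bar t_0$ be long extensions of two incomparable nodes
created after time $n$. Given $t_i$ and $\bar t_i$, take an immediate
successor of $t_i$ in $Y$ created later than $\bar t_i$, and let
$t_{i+1}$ be a long extension of it. Then take an immediate successor
of $\bar t_i$ in $Y$ created later than $t_{i+1}$, and let
$\bar t_{i+1}$ be a long extension of it. Put $x=\bigcup_it_i$ and
$\bar x=\bigcup_i\bar t_i$.

By Lemma~\ref{round}, $w(x)$ and $w(\bar x)$ are the words of a double
run with cuts $c_x(t_i)$ and $c_{\bar x}(\bar t_i)$, all of whose
steps are regular. Let $q$ be an initial part of this run, with next
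step from $u$. By the choice of successors, the other word of $q$ had
been written before the actual step from $u$ was made. Thus $U^n_q$
was considered at that step. By Lemma~\ref{reg} the run obeys the
sets $U^n_q$. By Proposition~\ref{duet}, $\pi(x)$ and $\pi(\bar x)$
are $\rF_n$-inequivalent.
\end{proof}

\section{The transversal dichotomy: end of the proof}\label{end}

It remains to thin $T$ out without making its two kinds of branches
separable.

For nodes $s\sq t$ and $\gamma\in\Lev(s)$, say that $t$
\emph{remembers $s$ at level $\gamma$} if $s=t$ or
$\St_\gamma(g_\gamma(t))$ contains an anchor with gate $g_\gamma(s)$.
The part of the stack below such an anchor is
$\St_\gamma(g_\gamma(s))$, so this relation is transitive. For
$\rho\le\eta$ define:
\begin{itemize}
\item[--] $s\le_\rho t$ iff $s\sq t$ and $t$ remembers $s$ at all
levels $\gamma\in\Lev(s)$ with $\gamma<\rho$;
\item[--] $s\tl t$ iff $s\le_\eta t$ and $s$ is one of
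$t,t^-,t^{--},\dots$
\end{itemize}
By \eqref{lev} these are partial orders. If $s\tl t$, then
$\sigma(s)\preceq\sigma(t)$, so $s$ and $t$ are both $A$-nodes or
both $B$-nodes.

\begin{lemma}\label{types}
Let $t\in T$. In each of the following cases there is a type of move
at $t$ such that every node $r$ created by it is as stated.
\begin{enumerate}
\item[\rm(i)] Always: $t\tl r$.
\item[\rm(ii)] If $t$ is an $A$-node: $r$ is a $B$-node and
$t\le_\eta r$.
\item[\rm(iii)] If $\rho\in\Lev(s)$ and $s\le_{\rho+1}t$: $s\tl r$
and $t\le_\rho r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{same}, if the route of a move contains an anchor with
gate $g_\gamma(s)$, then the new node remembers $s$ at level
$\gamma$.

For (i) take the ordinary move along the own route. For (ii) take the
special move. Its ascent ends at an $A$-position, so $\Clear(\eta)$
closes $\Lambda$, and the new summit is a $B$-position.

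In (iii) we may assume that $s\ne t$. Use the own anchors of $t$ at
the levels $<\rho$, an anchor in $\St_\rho(g_\rho(t))$ with gate
$g_\rho(s)$ at level $\rho$, and the own anchors of $s$ above $\rho$.
This route is admissible. The ordinary move along it gives $r^-=s$
and $t\le_\rho r$. Finally, $r$ remembers $s$ at the levels $\ge\rho$
of $\Lev(s)$ by the first remark, and at the lower ones by
transitivity.
\end{proof}

Call a set $\Theta\sq T$ \emph{full} if it contains the root and, for
each $t\in\Theta$ and each type of move at $t$, there are a node $r$
created by such a move and $r'\in\Theta$ with $r\tl r'$. Let
$[\Theta]_A$ be the set of unions of infinite $\tl$-chains of
$A$-nodes in $\Theta$, and define $[\Theta]_B$ and $[\Theta]_W$
likewise. These are $\fs11$ sets, and $[\Theta]_W\sq P$. By
Lemma~\ref{psi}(i), $\pi$ maps $[\Theta]_A$ into $A$ and $[\Theta]_B$
into $B$.

\begin{lemma}\label{nonsep}
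If $\Theta$ is full, then $[\Theta]_A$ is not separable from
$[\Theta]_B$.
\end{lemma}

\begin{proof}
Force with $\Theta$, where $\tl$-larger nodes are stronger. By
Lemma~\ref{types}(i) the union of the generic filter is a branch of
$T$. By \eqref{lev}, for each $\rho<\eta$ the conditions $s$ with
$\rho\in\Lev(s)$ are dense. Say that $s$ \emph{forces} a Borel set if
it forces the generic branch to belong to that set.

We claim that \emph{if $s,t\in\Theta$, $\rho\in\Lev(s)$,
$s\le_{\rho+1}t$, and $s$ forces a $\fp0{1+\rho}$ set $C$, then $t$
forces $C$}. Use induction on $\rho$, and suppose that $t$ does not
force $C$. If $\rho=0$, there is a condition $t'\trianglerighteq t$
such that no branch through $t'$ is in $C$. If $\rho>0$, there are
$\delta<\rho$ and a condition $t'\trianglerighteq t$ with
$\delta\in\Lev(t')$ which forces a $\fp0{1+\delta}$ set $C'$ disjoint
from $C$.

In both cases $s\le_{\rho+1}t'$. By Lemma~\ref{types}(iii) and
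fullness there is $r\in\Theta$ with $s\tl r$ and $t'\le_\rho r$. Then
$r$ forces $C$. If $\rho=0$, this contradicts $t'\sq r$. If $\rho>0$,
then $t'\le_{\delta+1}r$, so $r$ also forces $C'$ by induction, again
a contradiction. The claim is proved.

Now suppose that a $\fs0{1+\eta}$ set $S$ separates the two sets.
Taking generic filters over a countable elementary submodel, we see
that $A$-nodes force $S$ and $B$-nodes force its complement. Some
$A$-node $s\in\Theta$ forces a $\fp0{1+\rho}$ subset of $S$, where
$\rho<\eta$ and $\rho\in\Lev(s)$. By Lemma~\ref{types}(ii) and
fullness there is a $B$-node $t\in\Theta$ with $s\le_\eta t$. By the
claim $t$ forces $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let a real $p$ code $T$, $\tl$, $P$, $\pi$, and the relations. In the
$\fs11$ case let $M$ be a countable transitive model of a large
fragment of ZFC with $p\in M$. In the $\fp11$ case let $M=\rL[p]$.

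For $x\in P$ and $n<\omega$, the set of all $y\in P$ with
$\pi(x)\mathrel{\rF_n}\pi(y)$ is $\is11(p,x)$ in the first case and
$\is12(p,x)$ in the second. By Proposition~\ref{nosp} and
Fact~\ref{fkec}, we have the following.
\begin{enumerate}
\item[$(**)$] If $x\in P$ is the union of a filter $\Gamma$ on
$(T,\tl)$ generic over $M$, and $y\in P$ satisfies
$\pi(x)\mathrel{\rF_n}\pi(y)$, then $y\le^*f$ for some
$f\in M[\Gamma]$.
\end{enumerate}

Enumerate the dense open subsets of $(T,\tl)$ in $M$ as $D_k$, and
the nice names in $M$ for elements of $\bn$ as $\dot f_k$,
$k<\omega$. In the $\fp11$ case this uses $(\dagger)$.

We construct a full set $\Theta$, starting with the root and adding
one node at each stage. At stage $m$ we treat a node $t$ already
chosen and a type of move at $t$; each such pair is treated at some
stage. Choose $r=t^\frown l$ created by a move of this type, where
$l$ exceeds all numbers in the nodes chosen so far and all values
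decided so far. Then add to $\Theta$ a node $r'\trianglerighteq r$
which lies in $D_0\cap\dots\cap D_m$ and decides $\dot f_k(\lh s)$
for all $k\le m$ and all previously chosen nodes $s$.

Let $x\ne y$ be in $[\Theta]_W$. A chain in $\Theta$ with union $x$
generates a filter $\Gamma$ generic over $M$. Let $f$ be the value of
$\dot f_k$ under $\Gamma$. Take a node $r'$ of this chain which is
not on $y$ and was added at a stage $m\ge k$. Let $s$ be the longest
node on $y$ which was put in $\Theta$ before stage $m$.

The next node of $\Theta$ on $y$ was added after stage $m$. The node
treated when it was added lies on $y$, and it cannot be a proper
initial segment of $s$, because the number $l$ was new. So the node
treated was $s$. Hence $y(\lh s)>f(\lh s)$, as the latter value was
decided by $r'$. Since $m$ can be arbitrarily large, so can $\lh s$.
Thus $y\not\le^*f$.

By $(**)$, $\pi(x)$ and $\pi(y)$ are $\rF_n$-inequivalent for all
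$n$. Let $A'$ and $B'$ be the $\pi$-images of $[\Theta]_A$ and
$[\Theta]_B$. We have shown that $(A'\cup B')\cap W$ is a partial
transversal. Since $\pi$ is continuous, Lemma~\ref{nonsep} shows that
$A'$ is not separable from $B'$.
\end{proof}

This completes the proofs of Theorems \ref{main}, \ref{two}, and
\ref{can}. The theorem of Louveau and Saint~Raymond has a version for
all non-self-dual Borel Wadge classes. We do not know whether
Theorem~\ref{two} has one.

\section{Some classical consequences}\label{cor}

The first corollary was proved in \cite{kan} for finitely many
relations, and the countable case was asked there.

\begin{corollary}\label{cbou}
Let $A\sq\bn$ be $\fs11$, and let $\rF_n$, $n<\omega$, be Borel
equivalence relations on $\bn$. Then either $A$ is covered by a
$\sigma$-compact set and countably many classes, or $A$ contains a
superperfect partial transversal.
\end{corollary}

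\begin{proof}
Apply Theorem~\ref{main} with $\xi=2$, $X=(\omega+1)^\omega$, and
$B=X\smallsetminus\bn$, extending the relations by equality on $B$.
In (I) the set $S$ is $\sigma$-compact. In (II), for $H\notin\fs02$,
the set $\varphi[H]=\varphi[2^\omega]\cap\bn$ is closed in $\bn$ and
not $\sigma$-compact. So it contains a superperfect set.
\end{proof}

\begin{corollary}\label{chom}
Let $A$ be a Borel set in a Polish space which is not $\fs0\xi$,
where $\xi\ge2$, and let $\rF$ be a $\fs11$ equivalence relation.
There is a compact set $K$ such that $K\cap A$ is not $\fs0\xi$ and
either lies in one class or is a partial transversal. In particular,
every Borel function is constant or injective on such a set
$K\cap A$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{can} to $A$ and its complement, and use
Fact~\ref{flsr} in the first alternative. Let $K=\varphi[2^\omega]$
for some $H\notin\fs0\xi$.
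\end{proof}

Let $Q\sq\mathcal P(\omega)^\omega$ be the set of all sequences
$x=(x_m)_{m<\omega}$ of finite sets. It is a complete $\fp03$ set.
Recall that a function is \emph{$\sigma$-continuous} if its domain is
a countable union of sets on each of which it is continuous.

\begin{corollary}\label{ccont}
Let $f$ be a Borel function between Polish spaces which is not
$\sigma$-continuous, and let $\rF$ be a $\fs11$ equivalence relation
on its domain. Then there is a Borel set $D$, which lies in one class
or is a partial transversal, such that $f{\restriction}D$ is not
$\sigma$-continuous.
\end{corollary}

\begin{proof}
Let $\theta:(\omega+1)^{\omega\times\omega}\to
\omega^{\omega\times\omega}$ apply a fixed bijection
$\omega+1\to\omega$ in each coordinate. By Solecki's dichotomy
\cite{sol}, in the form given in \cite{ps}, there are topological
embeddings $e,e'$ with $f\circ e=e'\circ\theta$. For
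$x\in\mathcal P(\omega)^\omega$ let
$k(x)(m,t)=\min(x_m\smallsetminus t)$, where $\min\varnothing=\omega$.
The map $k$ is continuous and injective. Apply Corollary~\ref{chom},
with $\xi=3$, to $Q$ and the pullback of $\rF$ by $e\circ k$. Put
$D=e[k[K\cap Q]]$.

Suppose that $f{\restriction}D$ is $\sigma$-continuous. Then
$K\cap Q=\bigcup_iE_i$, where $\theta\circ k$ is continuous on each
$E_i$. Every map $x\mapsto x_m$ is then locally constant on $E_i$.
Consider the points of the closure of $E_i$ which have, for each $m$,
a neighbourhood on whose intersection with $E_i$ this map is
constant. They form a $G_\delta$ set between $E_i$ and $K\cap Q$. So
$K\cap Q$ is $\fs03$, a contradiction.
\end{proof}

\section{Counterexamples at the third level}\label{three}

Call a subset of $Q$ \emph{small} if it is contained in a $\fs03$
subset of $\mathcal P(\omega)^\omega$ which is contained in $Q$.
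Small sets form a $\sigma$-ideal, the third level analogue of the
ideal of $\sigma$-bounded sets.

\begin{theorem}\label{cex}
{\rm(i)} There is a Borel set $R\sq Q\times Q$ with small vertical
sections such that every non-small $\fs11$ set $Y\sq Q$ contains
points $x\ne y$ with $(x,y)\in R$.

{\rm(ii)} If $\mathbf V=\rL$, then there is a $\fp11$ equivalence
relation, with classes of size at most $2$, for which both claims of
Theorem~\ref{main} fail when $\xi=3$, $A=Q$, and $B$ is the
complement of $Q$.
\end{theorem}

We use the following procedure. Let $x\in Q$,
$y\in\mathcal P(\omega)^\omega$, and $j,t<\omega$. Define in turn:
\begin{itemize}
\item[--] $t_1=\min(y_j\smallsetminus t)$;
\item[--] $i$, the least index with $x_i\not\sq t_1$;
\item[--] $t_2=\min(x_i\smallsetminus t_1)$ and $t_3=\max x_i+1$;
\item[--] $j'$, the least index such that $y_{j'}$ meets the interval
$[t_2,t_3)$.
\end{itemize}
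The procedure fails unless all these numbers exist, $j'>j$, and
$y_l\sq t_2$ for all $l<j'$. If it does not fail, it outputs $1$ if
some element of $x_i$ lies strictly between two elements of
$y_{j'}\cap[t_2,t_3)$, and $0$ otherwise. It then repeats with
$(j',t_3)$ in place of $(j,t)$.

\begin{lemma}\label{code}
Let $Y\sq Q$ be a non-small $\fs11$ set, and let $c\in2^\omega$.
There are $x\ne y$ in $Y$ and a pair $(j,t)$ from which the procedure
never fails and outputs $c$.
\end{lemma}

\begin{proof}
Let $h:\bn\to Y$ be a continuous surjection. A \emph{condition} is a
pair $(e,s)$, where $e\in\omega^{<\omega}$ and $s$ is a finite
sequence of finite sets, such that
\[
Y(e,s)=\{h(z):e\subset z\text{ and }s\subset h(z)\}
\]
is not small. Both components of a condition can be lengthened. If
both grow along a sequence of conditions, then the union of the
second components is a point of $Y$, by the continuity of $h$.

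A \emph{fork} is a condition $(e,s)$ together with a non-empty family
$D$ of finite sets, without isolated points in $\mathcal P(\omega)$,
such that $(e,s^\frown d)$ is a condition for all $d\in D$. Every
condition $(e,s)$ extends to a fork. Otherwise, in the tree of all
$s'$ comparable with $s$ such that $(e,s')$ is a condition, the
immediate successors of each node form a scattered set. By induction
each level of this tree is scattered, hence $G_\delta$. So its
branches form a $G_\delta$ subset of $Q$, which covers $Y(e,s)$ up to
a small set. This is impossible.

We construct $x$ and $y$, starting from two forks with incomparable
second components. At each stage we have a fork for $x$ which fixes
the $x_l$ with $l<i$, and a provisional value of $x_i$ in its family.
We also have a fork for $y$ which fixes the $y_l$ with $l<j$, a
provisional value of $y_j$, and a number $t$ above all elements of
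that value. To \emph{raise} a provisional value is to replace it by a
proper end-extension in the same family whose new elements exceed all
numbers used so far. This is possible as the family has no isolated
points.

Raise $y_j$, fix it, and pass to a new fork for $y$, with some index
$j'>j$ and some provisional value of $y_{j'}$. If the next bit of $c$
is $0$, raise $x_i,y_{j'},x_i$ in this order. If it is $1$, raise
$x_i,y_{j'},x_i,y_{j'},x_i$. Fix $x_i$, pass to a new fork for $x$
with some provisional value, and continue with $j'$ and
$\max x_i+1$.

For the resulting points, $t_1$ is the first element added to $y_j$
at this stage, and $t_2$ is the first element added to $x_i$. So the
procedure finds $i$ and $j'$, does not fail, and outputs the required
bit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cex}]
(i) Let $(x,y)\in R$ iff $x\in Q$ and the procedure never fails from
some $(j,t)$. This is a Borel condition. It implies $y\in Q$, since
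the indices $j$ increase and all earlier $y_l$ are finite. Fix
$x,j,t$. The numbers computed in the first $m$ repetitions are
determined by pairwise disjoint clopen conditions on $y$, and given
these numbers, not failing is a closed condition. Hence the set of
$y$ for which the procedure never fails is $G_\delta$. So the
sections of $R$ are small. Lemma~\ref{code} gives the rest.

(ii) We use the following theorem of Vidny\'anszky
\cite[Section 4]{vid}. Assume $\mathbf V=\rL$. Suppose that a $\fp11$
relation specifies which reals may be chosen, given a countable
sequence of earlier choices and a parameter from an uncountable Borel
set. Suppose also that the permitted reals are always cofinal in the
hyperdegrees. Then there is a recursion of length $\omega_1$ which
treats every parameter and whose choices form a $\fp11$ set.

Our parameters are the compact sets $K\sq\mathcal P(\omega)^\omega$.
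We may choose any pair of distinct points $x,y\in Q$ which do not
occur in earlier pairs, provided that $x,y\in K$ or $K\cap Q$ is
$\fs03$. The last property of $K$ is $\fp11$ by Fact~\ref{flou}(iii),
relativized to $K$. Countable sets are small, and in
Lemma~\ref{code} the real $c$ is arithmetical in $(x,y)$. So the
permitted pairs are cofinal in the hyperdegrees.

The chosen pairs are pairwise disjoint. Together with their inverses
and equality, they form a $\fp11$ equivalence relation. Claim (I) of
Theorem~\ref{main} fails, since $Q$ is not small. If (II) held, then
for $H\notin\fs03$ and $K=\varphi[2^\omega]$ the set $K\cap Q$ would
be a partial transversal which is not $\fs03$. But it contains the
pair chosen for $K$.
\end{proof}

Thus, if an inaccessible cardinal is consistent, the third level
dichotomy for coanalytic relations is independent of ZFC, whereas
Silver's theorem for such relations is provable. We leave open
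whether the full strength of $(\dagger)$ is needed for it.

\begin{thebibliography}{99}

\bibitem{ash} C.~J. Ash, Recursive labelling systems and stability of
recursive structures in hyperarithmetical degrees,
\emph{Trans. Amer. Math. Soc.} 298 (1986).

\bibitem{dght} A.~Day, N.~Greenberg, M.~Harrison-Trainor, and
D.~Turetsky, Iterated priority arguments in descriptive set theory,
arXiv:2211.07958.

\bibitem{dsr} G.~Debs and J.~Saint~Raymond, Borel liftings of Borel
sets: some decidable and undecidable statements,
\emph{Mem. Amer. Math. Soc.} 187 (2007).

\bibitem{dup} J.~Duparc, Wadge hierarchy and Veblen hierarchy,
Part~I, \emph{J. Symbolic Logic} 66 (2001).

\bibitem{gltz} N.~Greenberg, D.~Lecomte, D.~Turetsky, and
M.~Zelen\'y, Topology, forcing, and graph colourings,
arXiv:2604.05554.

\bibitem{hur} W.~Hurewicz, Relativ perfekte Teile von Punktmengen und
Mengen (A), \emph{Fund. Math.} 12 (1928).

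\bibitem{kbook} V.~Kanovei, \emph{Borel equivalence relations:
structure and classification}, Amer. Math. Soc., 2008.

\bibitem{kan} V.~Kanovei, On effective $\sigma$-boundedness and
$\sigma$-compactness, arXiv preprint, October 2011.

\bibitem{ksz} V.~Kanovei, M.~Sabok, and J.~Zapletal, \emph{Canonical
Ramsey theory on Polish spaces}, Cambridge Univ. Press, 2013.

\bibitem{K} A.~S. Kechris, On a notion of smallness for subsets of
the Baire space, \emph{Trans. Amer. Math. Soc.} 229 (1977).

\bibitem{leach} E.~Leach, Restrictions of infinite circuits,
arXiv:2609.14039.

\bibitem{lec} D.~Lecomte, How can we recognize potentially $\fp0\xi$
subsets of the plane?, arXiv:0905.4875.

\bibitem{lou} A.~Louveau, A separation theorem for $\is11$ sets,
\emph{Trans. Amer. Math. Soc.} 260 (1980).

\bibitem{lsr} A.~Louveau and J.~Saint~Raymond, Borel classes and
closed games: Wadge-type and Hurewicz-type results,
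\emph{Trans. Amer. Math. Soc.} 304 (1987).

\bibitem{mon} A.~Montalb\'an, Priority arguments via true stages,
\emph{J. Symbolic Logic} 79 (2014).

\bibitem{ps} J.~Pawlikowski and M.~Sabok, Decomposing Borel functions
and structure at finite levels of the Baire hierarchy,
\emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{sz} M.~Sabok and J.~Zapletal, Forcing properties of ideals
of closed sets, \emph{J. Symbolic Logic} 76 (2011).

\bibitem{sr} J.~Saint~Raymond, Approximation des sous-ensembles
analytiques par l'int\'erieur, \emph{C. R. Acad. Sci. Paris} 281
(1975).

\bibitem{sil} J.~H. Silver, Counting the number of equivalence
classes of Borel and coanalytic equivalence relations,
\emph{Ann. Math. Logic} 18 (1980).

\bibitem{sol} S.~Solecki, Decomposing Borel sets and functions and
the structure of Baire class 1 functions, \emph{J. Amer. Math. Soc.}
11 (1998).

\bibitem{ss} S.~Solecki and O.~Spinas, Dominating and unbounded free
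sets, \emph{J. Symbolic Logic} 64 (1999).

\bibitem{spi} O.~Spinas, Ramsey and freeness properties of Polish
planes, \emph{Proc. London Math. Soc.} 82 (2001).

\bibitem{steel} J.~R. Steel, Forcing with tagged trees,
\emph{Ann. Math. Logic} 15 (1978).

\bibitem{tod} S.~Todorcevic, \emph{Introduction to Ramsey spaces},
Princeton Univ. Press, 2010.

\bibitem{vid} Z.~Vidny\'anszky, Transfinite inductions producing
coanalytic sets, \emph{Fund. Math.} 224 (2014); arXiv:1209.4267.

\end{thebibliography}

\end{document}
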